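\documentclass[11pt]{report}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Uq}[1]{\mathcal{U}_q(\mathfrak{sl}(#1,\mathbb{C}))}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf All Trihedron Coefficients for $\Uq{3}$}

\medskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

Trihedron coefficients are the values of theta graphs whose edges carry
clasps. For $\Uq{3}$ they form a matrix indexed by basis webs, and D.~Kim
computed it for two families of weights in which it has a single entry. We
compute every entry for every triple of weights. The answer is a double sum
of products of quantum factorials. It factors the matrix into three explicit
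triangular matrices. This yields the inverse, a product formula for the
determinant, and the kernel at every level. The formula also holds for
$\Uq{n}$, for all $n\ge3$ and all weights $a\lambda_1+b\lambda_{n-1}$.

\chapter{Introduction}

The functor of Reshetikhin and Turaev~\cite{RT} assigns a scalar to a graph
whose edges are colored by representations of a quantum group and whose
vertices are colored by invariant vectors. To compute such scalars by
recoupling, one has to decompose two parallel edges into irreducible pieces.
The coefficients of that decomposition come from inverting the values of the
theta graph, the \emph{trihedron coefficients}. For $\Uq{2}$ they are
quotients of quantum factorials~\cite{MV}.

Kuperberg~\cite{Kup} introduced webs and clasps for Lie algebras of rank two
and raised the same problem for them. For $\Uq{3}$ a vertex can be filled in
several ways, so the answer is a matrix $M_\Theta$. Kim~\cite[Theorems 3.1
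and 3.2]{Kim}, \cite{Kim06} evaluated it on two four-parameter families
inside the six-parameter set of weights. In both families one of the weights
is a multiple of a fundamental weight and $M_\Theta$ is $1\times1$. When one
of the weights is fundamental, the value is also given by the clasp formulas
of Elias~\cite{El} and of Martin and Spencer~\cite{MS}. Triangle webs and
their theta symbols are considered in Suciu's thesis~\cite{Su} as well, which
we have not been able to consult. In bases other than the web basis,
multiple-sum expressions for coupling coefficients and their overlaps were
obtained by Ali\v{s}auskas~\cite{Al} and by Asherova, Smirnov and
Tolstoy~\cite{AST}.

We remove all restrictions on the weights. Theorem~\ref{main} gives every
entry of $M_\Theta$, whatever its size, and Theorem~\ref{fact} gives its
inverse and its determinant. The determinant is a quotient of products of
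quantum integers. Kuperberg conjectured this property for dual canonical
bases; see~\cite[Section 1.3]{BW}. After a normalization, the coefficients
have the hidden symmetries that Briand and Rosas~\cite{BR} found for the
multiplicities, and that Cramp\'e, Poulain d'Andecy and Vinet~\cite{CPV} found
for the missing label operators. The $E_6$ symmetry described in~\cite{CPV}
suggested the shape of our formula, but the proof does not use it.

In Chapter 2 we derive two clasp expansions from Kim's single clasp expansion.
In Chapter 3 we use them to move one strand from a clasp to its neighbor. This
gives a four-term recurrence for the trihedron coefficients, which we solve.
The argument works for $\Uq{n}$ with weights $a\lambda_1+b\lambda_{n-1}$, so
we write it in that generality. For $n=3$ these are all the dominant weights.
Other weights for $n\ge4$ are not treated.

\section{Preliminaries}

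For integers $m$ and $p$ put
\[
[m]=\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}},\qquad
\qb{m}{p}=\frac{[m][m-1]\cdots[m-p+1]}{[p]!}\quad(p\ge0),\qquad
\qb{m}{p}=0\quad(p<0).
\]
Thus $[0]=0$ and $[0]!=1$. We will use the identity
\begin{equation}\label{qid}
[u+p][v+p]=[u][v]+[p][u+v+p].
\end{equation}
As in~\cite{Kim}, an expression is \emph{round} if it is, up to sign, a
quotient of products of quantum integers.

Fix $n\ge3$ and let $q$ be an indeterminate. Let $V(a,b)$ be the irreducible
module of highest weight $a\lambda_1+b\lambda_{n-1}$. Its quantum dimension is
\begin{equation}\label{dim}
\Delta(a,b)=\frac{[a+b+n-1]\,[a+n-2]!\,[b+n-2]!}{[a]!\,[b]!\,[n-1]!\,[n-2]!}.
\end{equation}
We write $+$ for $V=V(1,0)$ and $-$ for $V^*=V(0,1)$.

We recall the graphical calculus from~\cite{Kup,OY,MOY,CKM}. Let
$U\in\operatorname{End}(V\otimes V)$ be $-[2]$ times the projector onto the
exterior square. Rotating $U$ by one strand gives the maps $H$ between
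$V\otimes V^*$ and $V^*\otimes V$. For $n=3$ these are the usual webs with two
trivalent vertices, and a bigon has the value $-[2]$, as in~\cite{Kim}. A
circle has the value $[n]$, closing one strand of $U$ gives $-[n-1]$, and
\begin{equation}\label{square}
H\circ H=\mathrm{id}+[n-2]\,\cup\circ\cap .
\end{equation}
A crossing of two upward strands equals $q^cU+q^{c'}\mathrm{id}$ for some
rational $c,c'$. The relations among planar webs are preserved by reflection,
by reversal of all arrows, and by $q\mapsto q^{-1}$.

The \emph{clasp} $P_{a,b}$ is the projector onto $V(a,b)$ in a tensor product
of $a$ copies of $V$ and $b$ copies of $V^*$. Different orders of the factors
are identified by attaching $H$'s. By~\eqref{square} the result does not
depend on the choice of $H$'s; these are the non-segregated clasps
of~\cite{Kim}. A clasp absorbs an $H$ and absorbs a smaller clasp on
consecutive strands. It kills $U$, caps and cups, and more generally every
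morphism that factors through a module not containing $V(a,b)$. Hence it
absorbs a crossing up to a power of $q$. The next lemma lets us ignore these
powers.

\begin{lem}\label{bar}
Let $D$ and $D'$ be diagrams without crossings, possibly containing clasps.
If $D=q^cD'$, then $D=D'$.
\end{lem}

\begin{proof}
The involution $q\mapsto q^{-1}$ fixes planar webs, and it fixes clasps because
they are characterized by the properties above. So $D=q^{-c}D'$ as well. Hence
$c=0$ or $D=D'=0$.
\end{proof}

\chapter{Clasp Expansions for $\Uq{n}$}

\section{A Clasp of Weight $(a,0)$}

Let $U_i$ be $U$ acting on the strands $i$ and $i+1$. For $1\le i\le a$ put
\[
L_i=(P_{a-1,0}\otimes1)\,U_{a-1}\cdots U_{i+1}U_i ,
\]
so that $L_a=P_{a-1,0}\otimes1$. The single clasp
expansion~\cite[Proposition 2.4]{Kim} is
\begin{equation}\label{single}
P_{a,0}=\sum_{i=1}^{a}\frac{[i]}{[a]}\,L_i .
\end{equation}
It is an identity in the Hecke algebra, so it holds for every $n$. Let
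$L_i^\times$ be obtained from $L_i$ by replacing each $U_j$ with a crossing, so
that strand $i$ passes over the strands to its right.

\begin{lem}\label{cross}
$L_i^\times$ is a power of $q$ times $L_i$, plus a linear combination of the
$L_j$ with $j>i$.
\end{lem}

\begin{proof}
Expanding the crossings gives a sum over the subwords of $U_{a-1}\cdots U_i$.
If a subword contains $U_j$ with $j\le a-2$ and omits $U_{j+1}$, then $U_j$
commutes to the left and is killed by $P_{a-1,0}$. The remaining subwords give
the $L_j$ with $j\ge i$.
\end{proof}

\section{A Segregated Clasp of Weight $(a,b)$}

Let $a,b\ge1$ and order the strands as $-^b+^a$. Put
$\Pi=P_{0,b}\otimes P_{a,0}$ and $P'=P_{a-1,b}\otimes1$. Let $\cap$ and $\cup$
be the cap and the cup on the last $-$ and the first $+$. Let $Y$ be the map
that adds a cup $(-,+)$ to the right of $-^{b-1}+^{a-1}$ and then applies
$P_{a-1,b}$ to all strands but the last. For $n=3$ a version of the next
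formula occurs in the proof of~\cite[Proposition 2.14]{Kim}.

\begin{prop}\label{seg}
$\displaystyle P_{a,b}=P'\,\Pi-\frac{[b]}{[a+b+n-2]}\;Y\circ\cap\circ\Pi$.
\end{prop}

\begin{proof}
The image of $\Pi$ is $\bigoplus_{t\ge0}V(a-t,b-t)$, and $P'$ kills the
summands with $t\ge2$. The map $E=\Pi\circ\cup\circ\cap\circ\Pi$ is zero on the
summand $t=0$. Its eigenvalue $\kappa$ on the summand $t=1$ is the eigenvalue
of $\cap\circ\Pi\circ\cup$ on $V(a-1,b-1)$.

To compute $\kappa$, apply~\eqref{single} to both factors of $\Pi$, splitting
off the strands that meet the cup. Only the first two terms of each expansion,
those with at most one $U$, survive $P_{a-1,b-1}$. The web relations and
\eqref{qid} give
\[
\kappa=[n]-[n-1]\Bigl(\frac{[a-1]}{[a]}+\frac{[b-1]}{[b]}\Bigr)
+[n-2]\frac{[a-1][b-1]}{[a][b]}=\frac{[a+b+n-2]}{[a][b]}.
\]
Therefore $P_{a,b}=P'\Pi-\kappa^{-1}P'E$.

It remains to show that $P'\circ\Pi\circ\cup=Y/[a]$ on the image of
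$P_{0,b-1}\otimes P_{a-1,0}$. Absorb $P_{0,b}$ into $P'$ and expand $P_{a,0}$
by~\eqref{single}. For $1<i<a$ the factor $U_i$ is killed by the clasp
$P_{a-1,0}$ below it. For $i=a>1$ the cup is killed by $P'$. So only
$L_1/[a]$ is left, and by Lemma~\ref{cross} we may replace $L_1$ with
$L_1^\times$ up to a power of $q$. Slide the cup to the right and absorb the
crossings into $P'$. The result is $Y$, and Lemma~\ref{bar} removes the power
of $q$.
\end{proof}

\section{A Non-segregated Clasp of Weight $(a,b)$}

Let $a,b\ge1$. We define two maps
$K,K'\colon V(a,b-1)\to V(a-1,b)\otimes V\otimes V$, with the input ordered so
that it ends in $+$. For $K$, add a cup $(-,+)$ on the right and apply
$P_{a,b}$ to all strands but the last, with its output ending in $+$. For
$K'$, insert the cup just before the last input strand and apply $P_{a-1,b}$
to all strands but the last two.

\begin{prop}\label{nonseg}
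With $U$ acting on the last two strands,
\[
K=UK'+\frac{[a+b+n-3]}{[a+b+n-2]}\,K'.
\]
\end{prop}

\begin{proof}
The Young diagram of $V(a,b-1)$ arises from that of $V(a-1,b)$ by adding one
box to row $1$ and one to row $n$. The contents of these boxes differ by
$c=a+b+n-2$. The maps $K$ and $K'$ factor through $V(a,b)\otimes V$ and
$V(a-1,b-1)\otimes V$ respectively. So they form the seminormal basis, and $K'$
corresponds to adding the lower box first. In the seminormal form of the Hecke
algebra~\cite{We}, the diagonal entry of $U$ at this vector is $-[c-1]/[c]$.
Thus $UK'=-\frac{[c-1]}{[c]}K'+\mu K$ for a scalar $\mu$.

Now apply $P_{a,b}\otimes1$. It fixes $K$ and kills $K'$. It sends $UK'$ to
$K$, because the cup turns $U$ into an $H$, which the clasp absorbs. Hence
$\mu=1$.
\end{proof}

\chapter{Trihedron Coefficients for $\Uq{n}$}

Place clasps of weights $(a_j,b_j)$, $j\in\mathbb{Z}/3$, around a disk, so that
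$a_j$ strands leave clasp $j$ and $b_j$ strands enter it. After reversing all
arrows if necessary, we may assume $\sum a_j\ge\sum b_j$.

Let $k\ge0$, with $k=0$ if $n\ge4$, and let $z=(x_1,x_2,x_3;y_1,y_2,y_3)$ be a
vector of nonnegative integers; we write $z\ge0$. Define the clasped web $w(z)$
by the following picture.
\begin{center}
\begin{tikzpicture}
\draw (90:.55)--(210:.55)--(330:.55)--cycle;
\node at (0,0) {$k$};
\foreach \u/\v/\ang in {1/2/0,2/3/120,3/1/240}{
\begin{scope}[rotate=\ang]
\draw (-1.4,-1.9) rectangle (1.4,-1.7);
\node at (0,-2.65) {$(a_{\u},b_{\u})$};
\draw[->] (0,-1.7)--(0,-.275);
\draw[->] (.7,-1.7) arc (180:120:2.244);
\draw[<-] (1.15,-1.7) arc (180:120:1.794);
\node at (-30:.87) {$x_{\v}$};
\node at (-30:1.92) {$y_{\u}$};
\end{scope}}
\end{tikzpicture}
\end{center}
The triangle is the triangular piece of the hexagonal tiling that receives $k$
strands from each clasp. There are $x_j$ arcs from clasp $j-1$ to clasp $j$,
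and $y_j$ arcs from clasp $j+1$ to clasp $j$. Hence
\begin{equation}\label{wts}
a_j=k+x_{j+1}+y_{j-1},\qquad b_j=x_j+y_j .
\end{equation}

Let $e_j$ be the vector that adds $1$ to $x_j$ and subtracts $1$ from $y_j$,
and let $e=e_1+e_2+e_3$. The weights determine $k$, and they determine $z$ up
to a multiple of $e$. So if~\eqref{wts} has a solution $z\ge0$, it has $d+1$
such solutions, where
\[
d=\min(x_1,x_2,x_3)+\min(y_1,y_2,y_3).
\]
Their webs form a basis of the invariant space (Lemma~\ref{basis}). Let $w^*$
be the mirror image of $w$ with its arrows reversed. The \emph{trihedron
coefficients} are
\[
\Theta(z,z')=w(z')^*\circ w(z),\qquad z'=z+\delta e .
\]
They form a symmetric matrix $M_\Theta$. Its $m$-th row and column belong to
the web $w_m$ with $\min(x_1,x_2,x_3)=m$, for $0\le m\le d$.

Put
\begin{gather*}
h=k+n-3,\qquad \alpha=h+1+b_1,\qquad \beta=h+2+b_2+b_3,\\
C=[n-1]!\,[n-2]!\,[n-3]!\prod_{j=1}^3[a_j]!\,[b_j]!\,[a_j+b_j+n-2]!,
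\end{gather*}
and define
\begin{align*}
f(z)&=[x_1]!\,[y_1]!, &
g(z)&=\frac{[h+x_1]!}{[x_1]!}\prod_{j=2,3}[\alpha+x_j]!\,[y_j]!,\\
\tilde f(z)&=\prod_{j=2,3}[x_j]!\,[y_j]!, &
\tilde g(z)&=[x_1]!\,[\beta+y_1]!\prod_{j=2,3}\frac{[\beta-1-x_j]!}{[y_j]!}.
\end{align*}

\begin{thm}\label{main}
For all $z=(x;y)\ge0$ and $z'=(x';y')=z+\delta e\ge0$,
\[
\Theta(z,z')=(-1)^{k+\delta}\,\frac{f(z)\tilde f(z')}{C}
\sum_{r=0}^{x_1}\ \sum_{s=0}^{\min(y'_2,y'_3)}(-1)^s
\qb{\alpha}{r}\qb{\beta}{s}\qb{\alpha+\beta}{\delta+r+s}\,
g(z-re)\,\tilde g(z'+se).
\]
\end{thm}

For example, three clasps of weight $(1,1)$ give
\[
M_\Theta=\frac{[n-1][n+1]}{[n]}
\begin{pmatrix}[n]^2-2&-[2n]/[n]\\-[2n]/[n]&[n]^2-2\end{pmatrix}.
\]
As Kim observed for $n=3$, this matrix already has entries that are not round,
so some summation is unavoidable.

We normalize the coefficients by $S(z,z')=(-1)^kC\,\Theta(z,z')$. For an integer
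$N$, let $T_N$ be the lower unitriangular matrix with entries $\qb{N}{i-j}$,
$0\le i,j\le d$. Let $J=\operatorname{diag}((-1)^i)$.

\begin{thm}\label{fact}
\begin{enumerate}
\item[i)] For fixed $k$, the value $S(z,z')$ is unchanged if the same operation
of the following kinds is applied to $z$ and $z'$: a permutation of the $x_j$,
a permutation of the $y_j$, or the exchange of $x$ and $y$.
\item[ii)] Permute the coordinates so that $x_1=\min x_j$ and $y_2=\min y_j$,
and let $z_m$ be the resulting vector for $w_m$. Compute
$\alpha,\beta,f,g,\tilde f,\tilde g$ from the permuted vectors, and $C$ from the
original weights. Let $F,G,\tilde F,\tilde G$ be the diagonal matrices with
entries $f(z_m),g(z_m),\tilde f(z_m),\tilde g(z_m)$. Then
\begin{align*}
M_\Theta&=(-1)^kC^{-1}\;JF\,T_\alpha\,G\,T_{\alpha+\beta}^{\,t}\,
\tilde GJ\,T_\beta\,\tilde F,\\
M_\Theta^{-1}&=(-1)^kC\;\tilde F^{-1}T_{-\beta}\,J\tilde G^{-1}\,
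T_{-\alpha-\beta}^{\,t}\,G^{-1}T_{-\alpha}\,F^{-1}J,\\
\det M_\Theta&=\prod_{m=0}^{d}(-1)^k\,
\frac{f(z_m)\,g(z_m)\,\tilde f(z_m)\,\tilde g(z_m)}{C}.
\end{align*}
\end{enumerate}
\end{thm}

The inverse is the matrix needed for recoupling. If we regard $w_i$ as a map
$V(a_3,b_3)^*\to V(a_1,b_1)\otimes V(a_2,b_2)$, then by Schur's lemma the
projector onto that isotypic component is
$\Delta(a_3,b_3)\sum_{i,j}(M_\Theta^{-1})_{ij}\,w_iw_j^*$.

\begin{cor}\label{multone}
If the invariant space has dimension one, the trihedron coefficient is round.
With the coordinates permuted so that $x_1=y_2=0$, it equals
\[
\frac{(-1)^k}{C}\,[h]!\,[h+2+b_1+b_2+b_3]!\prod_{j=1}^3[x_j]!\,[y_j]!
\prod_{i=2,3}\ \prod_{j=1,3}[h+1+x_i+y_j]! .
\]
\end{cor}

Up to reversal of arrows, Kim's two families are $x_1=x_2=y_1=0$ and
$k=x_2=y_3=0$, with $n=3$. The corollary recovers his product for the first. It
shows that the second, which is given in~\cite{Kim} as a sum, is round too.

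\begin{cor}\label{root}
Let $q^{1/2}=e^{\pi\sqrt{-1}/(\ell+n)}$, where $\ell$ is an integer with
$\ell\ge a_j+b_j$ for all $j$. Put $m_0=k+b_1+b_2+b_3-\ell$. Then $M_\Theta$ has
no pole at this value. In the notation of Theorem~\ref{fact}, its kernel has
the basis
\[
\sum_{j=m}^{d}\qb{-\beta}{j-m}\frac{w_j}{\tilde f(z_j)},
\qquad 0\le m\le\min(d,m_0-1).
\]
The webs $w_m$ with $m\ge m_0$ form a basis modulo the kernel.
\end{cor}

For $n=3$ the resulting rank agrees with the fusion coefficient at level $\ell$
computed by B\'egin, Mathieu and Walton~\cite{BMW}.

In Section 3.1 we check the basis and find the effect of moving a strand. In
Section 3.2 we prove the statements above.

\section{General Shapes}

The order of the arcs within a corner of $w(z)$ does not matter. To exchange
two adjacent opposite arcs, insert an $H$ at each end and use~\eqref{square}.
The following lemma is well known for $n=3$; see~\cite{Kup,FS}.

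\begin{lem}\label{basis}
The webs $w(z)$ satisfying~\eqref{wts} form a basis of
$\Inv\bigl(V(a_1,b_1)\otimes V(a_2,b_2)\otimes V(a_3,b_3)\bigr)$. If there is
no such web, this space is zero.
\end{lem}

\begin{proof}
It suffices to take $q=1$. Then $\bigoplus V(a,b)$ is the ring of functions of a
vector $v$ and a covector $\xi$ with $\xi(v)=0$, and clasps give its
multiplication. By the first fundamental theorem, the invariants of three such
pairs are generated by the six pairings $\xi_j(v_i)$, $i\ne j$, together with
$\det(v_1,v_2,v_3)$ and $\det(\xi_1,\xi_2,\xi_3)$ when $n=3$.

The product of the two determinants is a polynomial in the pairings. So the
second determinant is not needed when $\sum a_j\ge\sum b_j$. The remaining
generators are algebraically independent, as one sees by taking the $v_i$ to be
multiples of coordinate vectors. The webs $w(z)$ specialize to nonzero
multiples of the monomials in these generators. Here the triangle gives a
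nonzero multiple of $\det(v_1,v_2,v_3)^k$, by Kim's value~\eqref{honey} below.
\end{proof}

Note that $d$ can be smaller than the number $\min_j\min(a_j,b_j)$ used
in~\cite[Lemma 3.3]{Kim}. For the weights $(1,1),(1,1),(2,2)$ we have $d=0$.

Suppose $a_i\ge1$ and $j\ne i$. We define an operator $R_{ij}$ on clasped webs.
Order the boundary points of clasp $i$ so that the one nearest to clasp $j$ is
a $+$. Assign this point to clasp $j$, and attach clasps of the new weights
$(a_i-1,b_i)$ and $(a_j+1,b_j)$. For clasped webs $v,v'$ of the appropriate
weights,
\begin{equation}\label{adj}
v'^*\circ R_{ij}v=(R_{ji}v')^*\circ v ,
\end{equation}
because both sides equal $v'^*\circ v$ once the new clasps are absorbed.

From now on, a term whose coefficient is zero is omitted, even if its other
factor is undefined.

\begin{prop}\label{move}
If $a_1\ge1$, then
\[
R_{12}\,w(z)=\frac{[y_3][h+1+y_3+x_1+x_2]\,w(z+e_3)-[x_1][x_2]\,w(z+e_3-e)}
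{[a_1]\,[a_1+b_1+n-2]} .
\]
The formulas for the other $R_{ij}$ follow by rotation and reflection.
\end{prop}

\begin{proof}
Write $a=a_1=y_3+k+x_2$.

\emph{Step 1: $x_1=y_1=0$.} Number the strands of clasp 1 from the side of
clasp 3 to the side of clasp 2. The first $y_3$ go to clasp 3, the next $k$ to
the triangle, and the last $x_2$ to clasp 2. Expand clasp 1 of $w(z)$
by~\eqref{single}.

If $i<y_3$, the factor $U_i$ in $L_i$ is killed by clasp 3.

If $i>y_3$, consider the part of the diagram formed by the triangle, the last
$k+x_2$ strands of clasp 1, and the $U$'s. It meets clasp 2 in consecutive
strands of total weight $(k+1,x_2)$, on which we may insert a clasp. It thus
gives an invariant in $V(k+1,x_2)\otimes V^{\otimes(2k+x_2-1)}$. This invariant
is zero, because the Young diagram of $V(k+1,x_2)^*$ has $(n-1)(k+1)+x_2$
boxes, which is more than $2k+x_2-1$.

Only $i=y_3$ remains. By Lemma~\ref{cross} we may replace $L_{y_3}$ with
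$L_{y_3}^\times$ up to a power of $q$. We then have an arc from clasp 2 to
clasp 3 that lies above everything else. Pull it over the triangle into the
corner between these two clasps, which absorb its crossings. By
Lemma~\ref{bar}, and then by reflection,
\begin{equation}\label{step1}
R_{12}\,w(z)=\frac{[y_3]}{[a]}\,w(z+e_3),\qquad
R_{13}\,w(z)=\frac{[x_2]}{[a]}\,w(z-e_2).
\end{equation}

\emph{Step 2: $x_1\ge1$ and $y_1=0$.} Let $z^\circ$ be $z$ with $x_1$ replaced
by $0$. Place the $x_1$ arcs from clasp 3 to clasp 1 outermost in their corner.
Then clasp 1 is segregated, and we apply Proposition~\ref{seg} to it. The
factor $P_{0,x_1}$ of $\Pi$ is absorbed by clasp 3, and the factor $P_{a,0}$ is
the first clasp of $w(z^\circ)$.

The first term is $R_{12}w(z^\circ)$ with $x_1$ arcs added from clasp 3 to
clasp 1. In the second term, the cap joins the first strand of $P_{a,0}$ to
clasp 3, and $Y$ creates an arc from clasp 2 to clasp 1. So this term is
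$R_{13}w(z^\circ)$ with that arc added, and with $x_1-1$ arcs added from clasp 3
to clasp 1. By~\eqref{step1},
\[
R_{12}\,w(z)=\frac{[y_3]}{[a]}\,w(z+e_3)
-\frac{[x_1]}{[a+x_1+n-2]}\,\frac{[x_2]}{[a]}\,w(z-e_1-e_2).
\]
This is the claim, since $a+x_1+n-2=h+1+y_3+x_1+x_2$.

\emph{Step 3: $y_1\ge1$.} Place an arc from clasp 2 to clasp 1 outermost in its
corner. Adding this arc and then applying $R_{12}$ amounts to applying the map
$K$ of Proposition~\ref{nonseg} at clasp 1 and feeding its last two strands
into clasp 2. The two operations in the opposite order give $K'$ in place of
$K$. Clasp 2 kills $UK'$. So commuting $R_{12}$ past the arc produces the factor
$[a+b_1+n-3]/[a+b_1+n-2]$, and the claim follows by induction on $y_1$.
\end{proof}

\begin{cor}\label{rec}
Let $\{i,j,l\}=\{1,2,3\}$, and let $z,z'\ge0$ with $z'\in z+e_l+\mathbb{Z}e$.
Then
\begin{multline*}
[y_l][h+1+y_l+x_i+x_j]\,S(z+e_l,z')-[x_i][x_j]\,S(z+e_l-e,z')\\
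=[x'_l][h+1+x'_l+y'_i+y'_j]\,S(z,z'-e_l)-[y'_i][y'_j]\,S(z,z'-e_l+e).
\end{multline*}
\end{cor}

\begin{proof}
By rotation we may take $l=3$. Apply~\eqref{adj} with $R_{12}$ to $w(z)$ and
$w(z')$. In terms of the weights of $z$, the denominators from
Proposition~\ref{move} are $[a_1][a_1+b_1+n-2]$ on the left and
$[a_2+1][a_2+b_2+n-1]$ on the right. Their ratio is the value of $C$ for $z$
divided by its value for $z'$, so they cancel when we pass from $\Theta$ to $S$.
\end{proof}

\section{Proofs of Theorems}

\subsection{Three Zeros}

The recurrence needs initial values. For the triangle with no arcs we
use~\cite[Corollary 3.10]{Kim}:
\begin{equation}\label{honey}
\Theta(0,0)=(-1)^k[k+1]\,\Delta(k,0).
\end{equation}
For $n\ge4$ we have $k=0$, and \eqref{honey} is trivial. For $n=3$ the next
lemma is a case of~\cite[Theorem 3.1]{Kim}.

\begin{lem}\label{base}
Theorem~\ref{main} holds when $x_1=y_2=y_3=0$.
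\end{lem}

\begin{proof}
Here $z=z'=(0,b_2,b_3;b_1,0,0)$. We delete the arcs entering clasp 3, then
those entering clasp 1, then those entering clasp 2.

When it is the turn of clasp $j$, replacing its weight by $(a_j-t,b_j-t)$ with
$t\ge1$ leaves no invariant vector. For $j=3$ and $j=2$ this follows
from~\eqref{wts}, since $a_j=k$ at that moment. For $j=1$, clasp 3 has weight
$(k,0)$ at that moment, so~\eqref{wts} forces $b_1=a_2-k$.

We may therefore replace clasp $j$ in the theta graph by
$P_{a_j,0}\otimes P_{0,b_j}$. The $b_j$ arcs come from a single clasp $i$,
which absorbs $P_{0,b_j}$. If we place them outermost, they form a partial
trace of clasp $i$, and removing them gives the factor
$\Delta(a_i,b_i)/\Delta(a_i-b_j,b_i)$. The three steps and~\eqref{honey} give
\[
\Theta(z,z)=(-1)^k[k+1]\,
\frac{\Delta(k+b_1+b_3,b_2)\,\Delta(k+b_2,0)}{\Delta(k,b_2)} .
\]
Substitute~\eqref{dim}. Both for $n=3$ and for $k=0$ we get
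\[
S(z,z)=[h]!\,[h+2+b_1+b_2+b_3]!\prod_{j=1}^3[b_j]!
\prod_{j=2,3}[h+1+b_j]!\,[h+1+b_1+b_j]! .
\]
This is $f(z)g(z)\tilde f(z)\tilde g(z)$, as the theorem asserts, since its sum
has only the term $r=s=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

All the computations below are instances of one identity.

\begin{lem}\label{key}
Let $c_1+c_2+c_3+c_4=N+1$ and $p+\bar p=N+1$, all being integers. Then
\[
\qb{N}{p}[c_1][c_2]+\qb{N}{p-1}[c_3][c_4]
=\qb{N}{p}[c_1-p][c_2-p]+\qb{N}{p-1}[c_3-\bar p][c_4-\bar p].
\]
\end{lem}

\begin{proof}
By~\eqref{qid}, the difference of the two sides is
$\bigl(\qb{N}{p}[p]-\qb{N}{p-1}[\bar p]\bigr)[c_1+c_2-p]=0$.
\end{proof}

Fix $k,b_1,b_2,b_3$, and hence $h$, $\alpha$, $\beta$ and
$\gamma=\alpha+\beta$. All vectors in this subsection satisfy $x_j+y_j=b_j$.
Define
\[
A_r(z)=\qb{\alpha}{r}g(z-re),\qquad
B_s(z)=(-1)^s\qb{\beta}{s}\tilde g(z+se)
\]
for $0\le r\le x_1$ and $0\le s\le\min(y_2,y_3)$. For all other $r$ and $s$ let
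them be zero.

To deal with boundary terms we enlarge the range of the variables. Call a pair
$(z,z')$ with $z'=z+\delta e$ \emph{allowed} if $y_1\ge-1$, the other
coordinates of $z$ are nonnegative, and $x'_1,y'_1\ge0$. For an allowed pair put
\[
\Psi(z,z')=\sum_{r,s}A_r(z)\,B_s(z')\qb{\gamma}{\delta+r+s}.
\]
Every factorial here has a nonnegative argument, because
\[
\alpha+x_j-r\ge h+1+y_1,\qquad \beta-1-x'_j-s\ge\beta-1-b_j,\qquad
\beta+y'_1-s\ge\beta+y_1-y_2 .
\]
Also put
\[
\Phi(z,z')=(-1)^\delta\frac{S(z,z')}{f(z)\tilde f(z')}\quad\text{if }z,z'\ge0,
\qquad\Phi(z,z')=0\quad\text{otherwise}.
\]
The theorem says that $\Phi=\Psi$ when $z,z'\ge0$.

\begin{lem}\label{both}
Let $z\ge0$ and $x'_1,y'_1,y'_2,y'_3\ge0$. Let $X$ be $\Phi$ or $\Psi$. If
$z'=z+e_1+\delta e$, then
\begin{multline}\label{I}
[x_1+1][h+1+y_1+x_2+x_3]\,X(z+e_1,z')+[x_2][x_3]\,X(z+e_1-e,z')\\
=[x'_1][h+1+x'_1+y'_2+y'_3]\,X(z,z'-e_1)+[x'_2+1][x'_3+1]\,X(z,z'-e_1+e).
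\end{multline}
If $z'=z-e_2+\delta e$ and $x_2\ge1$, then
\begin{multline}\label{II}
[x_2][h+1+x_2+y_1+y_3]\,X(z-e_2,z')+[x_1+1][y_3]\,X(z-e_2+e,z')\\
=[x'_2+1][h+1+y'_2+x'_1+x'_3]\,X(z,z'+e_2)+[x'_1][y'_3+1]\,X(z,z'+e_2-e).
\end{multline}
The same holds with the indices $2$ and $3$ exchanged.
\end{lem}

\begin{proof}
Every term with a nonzero coefficient involves an allowed pair.

Let $X=\Phi$. If $z'\ge0$, then~\eqref{I} is Corollary~\ref{rec} for $l=1$,
divided by $(-1)^\delta f(z)\tilde f(z')$. We obtain~\eqref{II} in the same way
from $l=2$, after exchanging the two arguments of the symmetric function $S$.
If $x'_2<0$ or $x'_3<0$, all terms in both equations vanish.

Let $X=\Psi$. We first claim four identities:
\begin{align}
&[x_1+1][h+1+y_1+x_2+x_3]A_r(z+e_1)+[x_2][x_3]A_{r-1}(z+e_1-e)\notag\\
&\quad=[h+1+x_1-r][h+1+y_1+x_2+x_3-r]A_r(z)\notag\\
&\qquad+[y_2+r][y_3+r]A_{r-1}(z),\tag{a}\\[4pt]
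&[x'_1][h+1+x'_1+y'_2+y'_3]B_s(z'-e_1)+[x'_2+1][x'_3+1]B_{s-1}(z'-e_1+e)\notag\\
&\quad=[\beta+1+y'_1-s][h+1+x'_1+y'_2+y'_3-s]B_s(z')\notag\\
&\qquad+[y'_2+1-s][y'_3+1-s]B_{s-1}(z'),\tag{b}\\[4pt]
&[x_2][h+1+x_2+y_1+y_3]A_r(z-e_2)+[x_1+1][y_3]A_{r+1}(z-e_2+e)\notag\\
&\quad=[y_2+1+r][x_2+y_3-x_1+r]A_r(z)\notag\\
&\qquad+[h+x_1-r][\alpha+x_3-r]A_{r+1}(z),\tag{c}\\[4pt]
&[x'_2+1][h+1+y'_2+x'_1+x'_3]B_s(z'+e_2)+[x'_1][y'_3+1]B_{s+1}(z'+e_2-e)\notag\\
&\quad=[y'_2-s][x'_2+y'_3+1-x'_1-s]B_s(z')\notag\\
&\qquad+[\beta+y'_1-s][\beta-1-x'_3-s]B_{s+1}(z').\tag{d}
\end{align}
Here (a) and (b) are claimed under the hypotheses of~\eqref{I}, and (c) and (d)
under those of~\eqref{II}. There are three exceptions: we do not claim (b) for
$s=x'_1=0$, (c) for $r+1=y_3=0$, or (d) for $s+1=x'_1=0$.

Both sides vanish outside the respective ranges
\[
0\le r\le x_1+1,\quad 0\le s\le\min(y'_2,y'_3),\quad
-1\le r\le x_1,\quad -1\le s\le\min(y'_2-1,y'_3).
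\]
Inside these ranges, divide the identities respectively by
\[
g(z+e_1-re),\quad \tilde g(z'-e_1+se),\quad
g(z-e_2-re),\quad \tilde g(z'+e_2+se).
\]
Up to an overall sign, each becomes Lemma~\ref{key} with the following
parameters.
\[
\begin{array}{c|cc|cccc}
&N&p&c_1&c_2&c_3&c_4\\ \hline
\text{(a)}&\alpha&r&x_1+1&h+1+y_1+x_2+x_3&-x_2&-x_3\\
\text{(b)}&\beta&s&-x'_1&h+1+x'_1+y'_2+y'_3&x'_2+1&x'_3+1\\
\text{(c)}&\alpha&r+1&x_1+1&-y_3&-x_2&h+1+x_2+y_1+y_3\\
\text{(d)}&\beta&s+1&-x'_1&y'_3+1&x'_2+1&h+1+y'_2+x'_1+x'_3
\end{array}
\]

Now put $p=\delta+r+s$. The left sides of~\eqref{I} and~\eqref{II} arise from
the left sides of (a) and (c) by multiplying by $B_s(z')\qb{\gamma}{p}$ and
summing over all $r,s$. The right sides arise from the left sides of (b) and
(d) by multiplying by $A_r(z)\qb{\gamma}{p}$ and summing.

The exceptions do not contribute, because in each of them $p<0$ whenever the
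other factor is nonzero. For (b) we have $\delta=-x_1-1$ and $r\le x_1$. For
(c) we have $s\le y'_3=-\delta$. For (d) we have $\delta=-x_1$ and $r\le x_1$.

We may therefore substitute (a)--(d) and compare the coefficients of
$A_r(z)B_s(z')$. For~\eqref{I} it is enough that
\begin{multline*}
\qb{\gamma}{p+1}[y_2+r+1][y_3+r+1]
+\qb{\gamma}{p}[h+1+x_1-r][h+1+y_1+x_2+x_3-r]\\
=\qb{\gamma}{p+1}[y'_2-s][y'_3-s]
+\qb{\gamma}{p}[\beta+1+y'_1-s][h+1+x'_1+y'_2+y'_3-s].
\end{multline*}
For~\eqref{II} it is enough that
\begin{multline*}
\qb{\gamma}{p}[y_2+1+r][x_2+y_3-x_1+r]
+\qb{\gamma}{p-1}[h+1+x_1-r][\alpha+1+x_3-r]\\
=\qb{\gamma}{p}[y'_2-s][x'_2+y'_3+1-x'_1-s]
+\qb{\gamma}{p-1}[\beta+1+y'_1-s][\beta-x'_3-s].
\end{multline*}
In each equation, let $c_1,\dots,c_4$ be the arguments of the four quantum
integers on the left, in order. Their sum is $2h+4+b_1+b_2+b_3=\gamma+1$, and
the equation is Lemma~\ref{key} with $N=\gamma$. The whole argument is
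symmetric in the indices $2$ and $3$.
\end{proof}

We now show that $D=\Phi-\Psi$ vanishes on every allowed pair $(z,z')$ with
$z\ge0$. This will prove the theorem. We use induction on the nonnegative
integer
\[
\nu(z)=2x_1+x_2+2y_2+y_3 .
\]
It is unchanged when $e$ is added to $z$, and it increases when $e_1$, $-e_2$
or $-e_3$ is added.

If $y'_2<0$ or $y'_3<0$, then $\Phi=\Psi=0$. So assume $y'_2,y'_3\ge0$, fix
$z'$, and write $D(z)$ for $D(z,z')$. We apply Lemma~\ref{both} at nonnegative
vectors with smaller $\nu$. The right sides of its equations then vanish for
$D$, by the induction hypothesis.

\emph{Case 1: $y_2,y_3\ge1$.} Use~\eqref{II} at $z+e_2$ and~\eqref{I} at
$z+e-e_1$. We get
\begin{align*}
[x_2+1][h+2+x_2+y_1+y_3]\,D(z)+[x_1+1][y_3]\,D(z+e)&=0,\\
[x_2+1][x_3+1]\,D(z)+[x_1+1][h+3+y_1+x_2+x_3]\,D(z+e)&=0.
\end{align*}
The determinant of this system is positive at $q=1$, so it is nonzero. Hence
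$D(z)=0$.

\emph{Case 2: exactly one of $y_2,y_3$ is zero.} By symmetry let $y_3=0$. The
first equation of Case 1 still holds, and it gives $D(z)=0$.

\emph{Case 3: $y_2=y_3=0$ and $x_1\ge1$.} Use~\eqref{I} at $z-e_1$. We get
\[
[x_1][h+2+y_1+x_2+x_3]\,D(z)+[x_2][x_3]\,D(z-e)=0 .
\]
If $x_2x_3\ne0$, then $z-e\ge0$, and $D(z-e)=0$ by Case 1. So the second term
always vanishes, and $D(z)=0$.

\emph{Case 4: $x_1=y_2=y_3=0$.} Then $\delta=x'_1\ge0$ and $-\delta=y'_2\ge0$.
So $z'=z$, and $D(z)=0$ by Lemma~\ref{base}.

This proves Theorem~\ref{main}.\qed

\subsection{Proof of Theorem~\ref{fact}}

Exchanging $x_2$ and $x_3$ alone preserves $\alpha$, $\beta$, the functions
$f,g,\tilde f,\tilde g$, and the range of summation in Theorem~\ref{main}. So it
preserves $S$. The same is true for $y_2$ and $y_3$. Rotating the disk
preserves $S$ and permutes the $x_j$ and the $y_j$ cyclically. Together these
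operations generate all independent permutations of the $x_j$ and the $y_j$. A
reflection of the disk exchanges $x$ and $y$ up to such permutations. This
proves i).

For ii), note that $z_m=z_0+me$ has $x_1=m$ and $\min(y_2,y_3)=d-m$. Take
$z=z_i$ and $z'=z_j$ in Theorem~\ref{main}, and put $m=i-r$ and $m'=j+s$. Then
\[
S(z_i,z_j)=\sum_{m,m'=0}^{d}(-1)^if(z_i)\qb{\alpha}{i-m}g(z_m)
\qb{\alpha+\beta}{m'-m}\tilde g(z_{m'})(-1)^{m'}\qb{\beta}{m'-j}\tilde f(z_j).
\]
With i), this is the stated factorization, and the determinant follows. For
$N\ge0$ the $q$-binomial theorem gives
\[
\sum_{p\ge0}\qb{\pm N}{p}t^p=\prod_{i=1}^{N}\bigl(1+q^{(N+1)/2-i}\,t\bigr)^{\pm1}.
\]
Hence $T_N^{-1}=T_{-N}$, which gives the inverse.\qed

\subsection{Proofs of the Corollaries}

Corollary~\ref{multone} is the case $d=0$ of Theorem~\ref{fact}.

For Corollary~\ref{root}, note that $[u]!\ne0$ exactly when $u<\ell+n$. So
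$C\ne0$. Write $|b|=b_1+b_2+b_3$. By~\eqref{wts},
\[
a_j+b_j=k+|b|-x_{j-1}-y_{j+1}.
\]
After the coordinates are permuted, the hypothesis therefore says that
\[
k+|b|-x_i-y_{\tau(i)}\le\ell\qquad(i=1,2,3)
\]
for some permutation $\tau$.

Let $\{i,j\}=\{2,3\}$. At least one of $\tau(1)$ and $\tau(i)$ differs from $1$.
Since $x_1\le x_i$, the corresponding inequality gives
$k+x_1+x_j+y_1\le\ell$. In the same way, the minimality of $y_2$ gives
$k+x_i+y_2+y_3\le\ell$. Hence $\alpha+x_j$ and $\beta-1-x_j$ are at most
$\ell+n-2$ at each $z_m$.

It follows that every factorial in $F,G,\tilde F,\tilde G$ is nonzero, except
possibly the factor $[\beta+y_1]!=[h+2+|b|-m]!$ of $\tilde g(z_m)$. This factor
vanishes exactly when $m<m_0$. The entries of $T_N$ are Laurent polynomials in
$q^{1/2}$, so these matrices stay unitriangular. Thus $M_\Theta$ has no pole,
and $\tilde G$ is the only factor of $M_\Theta$ that can be singular. The
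kernel is therefore spanned by the columns of $\tilde F^{-1}T_{-\beta}$ with
index $m<m_0$. This matrix is lower triangular and invertible, so the $w_m$
with $m\ge m_0$ span a complement.\qed

\end{document}
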